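\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\hs}[1]{\mathfrak{#1}}
\newcommand{\hyp}[1]{\hat{\mathfrak{#1}}}
\newcommand{\hgt}[1]{\lVert #1\rVert}

\title{Cubical accessibility for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the number of non-parallel hyperplanes in an acylindrical action of a torsion-free group on a hyperbolic CAT(0) cube complex, linearly in the number of generators.
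We show that without control on the hyperbolicity constant there is no such bound, even for a fixed free group acting geometrically on square complexes.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group generated by $n$ elements. By Grushko's theorem, a minimal $G$-tree with trivial edge stabilizers and no redundant vertices has at most $3n$ orbits of edges.
Accessibility theorems extend this bound to larger stabilizers. Sageev's work \cite{Sag95} suggests extending it to CAT(0) cube complexes as well, with hyperplanes in the place of edges.

An action of $G$ on a CAT(0) cube complex is \emph{$k$-acylindrical} (on hyperplanes) if any $k$ distinct nested halfspaces have finite common stabilizer.
A hyperplane is \emph{essential} if both of its sides contain points of a given orbit arbitrarily far from it.
Through an orbit map every hyperplane cuts $G$ in two, and we call two hyperplanes \emph{parallel} if their partitions of $G$ agree up to a finite set.

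\begin{question}\label{question}
Suppose that $G$ acts $k$-acylindrically on a $d$-dimensional CAT(0) cube complex. Is the number of orbits of essential hyperplanes, up to parallelism, bounded in terms of $n$, $k$ and $d$?
\end{question}

For trees, acylindrical accessibility of finitely generated groups is due to Sela \cite{Sel97}, and Weidmann \cite{Wei02} gave a bound of order $kn$. Delzant \cite{Del99} treated finitely presented groups by means of Dunwoody's tracks \cite{Dun85}.

In higher dimension, Beeker and Lazarovich \cite{BL16,BL17} bounded the number of parallelism classes of tracks in a $d$-pattern on a finite complex. They deduced a bound on the number of orbits of hyperplanes when $G$ is finitely presented and one-ended \cite[Corollary 1.6]{BL17}. That bound grows with the number of triangles in a presentation complex, and gives no information about groups which are only finitely generated.

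In this paper we answer Question \ref{question} for torsion-free groups. The answer depends on the size of the flat regions in the complex. A cube complex is \emph{$\delta$-thin} if it does not contain two chains of $\delta+1$ halfspaces such that every member of one is transverse to every member of the other. Trees are $0$-thin, and a finite dimensional CAT(0) cube complex is hyperbolic exactly when it is $\delta$-thin for some $\delta$, see \cite{Gen}.

\begin{theorem}\label{main}
Let $G$ be a torsion-free group generated by $n$ elements, which acts $k$-acylindrically on a $\delta$-thin CAT(0) cube complex $\X$ of dimension at most $d$. Then there are a $G$-tree $T$, with trivial edge stabilizers and at most $3n$ orbits of edges, and a union $\E$ of at most
\[D=12\,nd\,\bigl(k+\delta(6+\log_2 d)\bigr)\]
orbits of hyperplanes of $\X$, such that:
\begin{enumerate}
\item\label{main1} every essential hyperplane outside $\E$ has trivial stabilizer and is parallel to an edge of $T$;
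\item\label{main2} every vertex stabilizer of $T$ has an orbit of vertices in $\X$ whose points are separated only by hyperplanes of $\E$.
\end{enumerate}
If no hyperplane crosses one of its translates, the term $\log_2 d$ can be omitted.
\end{theorem}

Thus there are at most $D+3n$ orbits of essential hyperplanes up to parallelism. A one-ended group fixes a vertex of $T$, so item \eqref{main2} gives the following form of the theorem of Sela and Weidmann.

\begin{corollary}\label{oneended}
If in Theorem \ref{main} the group $G$ is one-ended, then $\X$ has at most $D$ orbits of essential hyperplanes.
\end{corollary}

A geometric action of a hyperbolic group on a CAT(0) cube complex is $k$-acylindrical for some $k$ \cite[Proposition 7.2]{BL17}. Hence each of its torsion-free one-ended subgroups with $n$ generators has $O(n)$ orbits of hyperplanes essential for that subgroup. The subgroup need not be quasiconvex or finitely presented.

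The parameter $\delta$ cannot be removed from Theorem \ref{main}, and so in general the answer to Question \ref{question} is negative.

\begin{theorem}\label{example}
For every $N$, the free group of rank $4$ acts freely and cocompactly on a CAT(0) square complex with more than $N$ orbits of hyperplanes, such that every hyperplane is compact and essential and has trivial stabilizer, and no two hyperplanes are parallel.
\end{theorem}

At the end of the introduction of \cite{BL16}, Beeker and Lazarovich express the hope that the accessibility theorems of Dunwoody \cite{Dun85} and of Bestvina and Feighn \cite{BF91} have analogues for square complexes. Theorem \ref{example} rules out the direct analogue, namely a bound on non-parallel hyperplanes with finite or small stabilizers. It also contrasts with Tomon's theorem \cite{Tom26} that a family of bipartitions of an $n$-element set with no $d+1$ pairwise crossing members has size $O_d(n)$.

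For one-ended groups, large flat regions can often be allowed, at the price of a constant which depends on the group.

\begin{theorem}\label{flats}
Let $G$ be a finitely generated one-ended group and let $d\in\N$. There exists $C=C(G,d)$ such that a $k$-acylindrical action of $G$ on a CAT(0) cube complex of dimension at most $d$ has at most $kC$ orbits of essential hyperplanes, provided one of the following holds:
\begin{enumerate}
\item\label{flats1} $G$ is torsion-free and no hyperplane crosses one of its translates;
\item\label{flats2} $G$ has a finite index subgroup whose group algebra over some field embeds in a division ring. This is the case if $G$ is linear in characteristic zero.
\end{enumerate}
\end{theorem}

Theorem \ref{main} applies to right-angled Coxeter groups. For finitely presented one-ended subgroups, with a bound depending on the presentation, the next statement is \cite[Corollary 1.7]{BL17}.

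\begin{corollary}\label{coxeter}
Let $W_\Lambda$ be a hyperbolic right-angled Coxeter group, where $\Lambda$ has clique number at most $d$, and let $G\le W_\Lambda$ be torsion-free with $n$ generators. There is an induced subgraph $\Lambda'$ with at most $96nd$ vertices such that $G$ is a free product of a free group and of subgroups of conjugates of $W_{\Lambda'}$. In particular, if the girth of $\Lambda$ exceeds $192n$ then $G$ is free.
\end{corollary}

\begin{proof}
Let $G$ act on the Davis complex. Its hyperplanes are labelled by vertices of $\Lambda$, and crossing hyperplanes have adjacent labels, so no hyperplane crosses a translate.
Two disjoint hyperplanes which are not separated by a third are dual to edges at a common vertex. Their labels $s,t$ are therefore distinct and non-adjacent. Since $\Lambda$ has no induced square, the common neighbors of $s$ and $t$ form a clique, so the two hyperplanes have finite common stabilizer. Only finitely many hyperplanes separate two given ones, and it follows that the action is $2$-acylindrical.

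If two chains of length $2$ crossed each other, we could choose each to be a pair as above, and their labels would span an induced square. So the complex is $1$-thin.

Let $\Lambda'$ be spanned by the labels of the set $\E$ of Theorem \ref{main}. By item \eqref{main2}, the vertex stabilizers of $T$ are conjugate into $W_{\Lambda'}$. If the girth exceeds $192n$ we may take $d=2$, and then $\Lambda'$ is a forest. In this case $W_{\Lambda'}$ acts on a tree with finite stabilizers, and its torsion-free subgroups are free.
\end{proof}

The term $ndk$ in the bound has the correct order. Take the tree dual to a pants decomposition of a closed surface of genus $g$, subdivide each edge into $k-1\ge1$ edges, and replace each of these by a $d$-cube attached at two opposite corners. The result is $1$-thin and $k$-acylindrical, and has $(3g-3)(k-1)d$ orbits of hyperplanes.

Two problems are left open. We do not treat torsion in Theorem \ref{main}. We also do not know whether Corollary \ref{oneended} holds with a bound independent of $\delta$, since the groups of Theorem \ref{example} are not one-ended and the constant of Theorem \ref{flats} is not uniform.

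The proof of Theorem \ref{main} uses a generating graph of minimal length. This idea goes back to Arzhantseva and Ol'shanskii \cite{AO96}, and to the carrier graphs of White \cite{Whi02} and Souto \cite{Sou08}. Kapovich and Schupp \cite{KS04} used it to prove freeness of subgroups of Coxeter groups with large labels. The closest general result is the Nielsen theory of Kapovich and Weidmann \cite{KW04} for hyperbolic spaces, in which the threshold between short and long generators depends on $n$. Here the threshold does not depend on $n$, because we discard the hyperplanes which cross short edges, and errors then do not accumulate along paths of short edges.

\section{Preliminaries}

\subsection{CAT(0) cube complexes}

We refer to Sageev \cite{Sag14} for background. Throughout, $\X$ is a CAT(0) cube complex of dimension at most $d$, and $n,k,d\ge 1$. We write $\hyp h$ for the hyperplane bounding the halfspace $\hs h$. Two hyperplanes cut the vertex set into four \emph{quadrants}. They \emph{cross}, and their halfspaces are \emph{transverse}, if no quadrant is empty. At most $d$ hyperplanes pairwise cross. The \emph{median} of three vertices is the vertex which lies in exactly those halfspaces that contain at least two of them.

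Let $G$ act on $\X$ and fix a vertex $x$. To a halfspace $\hs h$ we associate the set $\{g\in G\mid gx\in\hs h\}$. Two hyperplanes, possibly of different $G$-complexes, are \emph{parallel} if they bound halfspaces whose associated sets have finite symmetric difference. If $\hyp h$ has finite stabilizer, a change of $x$ alters the set associated to $\hs h$ by finitely many elements. So for such hyperplanes the choice of base vertex is irrelevant.

\subsection{Intervals and heights}

For vertices $x,y$, the \emph{interval} $[x,y]$ is the finite set of halfspaces which contain $x$ but not $y$, ordered by inclusion. Incomparable members of an interval are transverse. A \emph{lower set} of a poset is a subset closed under passing to smaller elements. For any vertex $z$, the set $[x,y]\cap[x,z]$ is a lower set of $[x,y]$. Conversely, every lower set of $[x,y]$ equals $[x,p]$ for some vertex $p$, and its complement is then $[p,y]$.

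The \emph{height} $\hgt S$ of a finite set of halfspaces $S$ is the largest cardinality of a chain in $S$. Clearly $\hgt{S\cup S'}\le\hgt S+\hgt{S'}$, and so $\hgt{[x,y]}$ is a metric on the vertices. A subset $S$ of an interval is a union of $\hgt S$ antichains, whence
\begin{equation}\label{mirsky}
\#S\le d\,\hgt S.
\end{equation}

\begin{lemma}\label{thin}
Assume that $\X$ is $\delta$-thin. Let $P$ be a subset of an interval, and let $S,S'$ be lower sets of $P$. Then
\begin{enumerate}
\item\label{thin1} $\hgt{S\cap S'}\ge\min\{\hgt S,\hgt{S'}\}-\delta$;
\item\label{thin2} $\hgt S+\hgt{P\setminus S}\le\hgt P+2\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member of $S\setminus S'$ is incomparable with, hence transverse to, every member of $S'\setminus S$. So one of these two sets has height at most $\delta$, which gives \eqref{thin1}.

For \eqref{thin2}, take longest chains in $S$ and in $P\setminus S$. We may assume that both have more than $\delta$ members. Then one of the top $\delta+1$ members of the first is comparable to one of the bottom $\delta+1$ members of the second. It is the smaller of the two, since $S$ is a lower set. Joining the chains at this pair loses at most $2\delta$ members.
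\end{proof}

\subsection{Overlaps}

Let $\W$ be a set of hyperplanes. We denote by $[x,y]_\W$ the set of halfspaces in $[x,y]$ whose hyperplane belongs to $\W$, and we write $x\sim y$ if this set is empty. The \emph{overlap} of $y$ and $z$ at $x$ is
\[(y|z)_x=\hgt{[x,y]_\W\cap[x,z]_\W}.\]
It depends only on the $\sim$-classes of the three vertices. Splitting $[x,y]_\W$ according to whether a halfspace contains $z$, we get
\begin{equation}\label{split}
\hgt{[x,y]_\W}\le (y|z)_x+(x|z)_y .
\end{equation}
If $\X$ is $\delta$-thin, Lemma \ref{thin}\eqref{thin1} with $P=[x,z]_\W$ gives Gromov's inequality
\begin{equation}\label{gromov}
(y|y')_x\ge\min\{(y|z)_x,(y'|z)_x\}-\delta .
\end{equation}

\section{Carrier graphs}

In this section and the next two, $G$ and $\X$ are as in Theorem \ref{main}. Since $G$ is torsion-free, the common stabilizer of a chain of $k$ halfspaces is trivial.

\begin{definition}
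A \emph{carrier graph} is a connected graph $\Gamma$ with a free action of $G$, such that $\Gamma/G$ is finite and $\chi(\Gamma/G)\ge1-n$, together with an equivariant map from the vertices of $\Gamma$ to the vertices of $\X$.
\end{definition}

We use the same letter for a vertex of $\Gamma$ and for its image. The \emph{length} of an edge with ends $x,y$ is $\hgt{[x,y]}$. The length of $\Gamma$ is the sum of the lengths of representatives of the orbits of edges. A carrier graph is \emph{minimal} if it has the least possible length.

\begin{lemma}\label{existence}
There is a minimal carrier graph with at most $3n$ orbits of edges.
\end{lemma}

\begin{proof}
A Cayley graph with an orbit map is a carrier graph, and lengths are non-negative integers. So minimal carrier graphs exist. Choose one with the fewest orbits of edges.

A vertex of valence one in $\Gamma/G$ could be deleted together with its edge. At a vertex of valence two lying on two distinct edges, the edges could be merged, and by the triangle inequality the length would not increase. Hence either $\Gamma/G$ has at most one edge, or all its valences are at least three. In the second case it has at most $-3\chi(\Gamma/G)\le 3n-3$ edges.
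\end{proof}

\section{Bounds on overlaps}

Minimality bounds the overlap of two edges in different orbits. The bound does not depend on the length of the path that joins them.

\begin{lemma}\label{slide}
Let $\Gamma$ be a minimal carrier graph. Consider an edge $e$ from $x_0$ to $x_1$, a path $\gamma$ from $x_1$ to $x_2$, and an edge $e'$ from $x_2$ to $x_3$. Assume that $e$ and $e'$ lie in different orbits, and that $\gamma$ has no edge in either orbit. Then
\[\hgt{[x_1,x_0]\cap[x_2,x_3]}\le5\delta.\]
\end{lemma}

\begin{proof}
Let $O=[x_1,x_0]\cap[x_2,x_3]$. We may assume $\hgt O>\delta$. Let $m$ be the median of $x_0,x_1,x_3$ in $\X$.

Remove from $\Gamma$ the orbits of $e$ and $e'$. Add a free orbit of vertices, one of which maps to $m$, and join this vertex equivariantly to $x_0$, $x_1$ and $x_3$. The Euler characteristic of the quotient is unchanged. The ends of $e$ are still joined through the new vertex, and those of $e'$ are joined through $\gamma$ and the new vertex. So the result is a carrier graph, and we estimate its length.

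The interval $[x_1,m]$ is a lower set of $[x_1,x_0]$ with complement $[m,x_0]$. By Lemma \ref{thin}\eqref{thin2},
\[\hgt{[x_1,m]}+\hgt{[m,x_0]}\le\hgt{[x_1,x_0]}+2\delta.\]
The interval $[m,x_3]$ consists of the halfspaces which contain $x_0$ and $x_1$ but not $x_3$. Let $A$ be the set of those which contain $x_2$, and $B$ the set of the others. A member of $B$ and a member of $O$ place $x_0,\dots,x_3$ in four different quadrants, so they are transverse. As $\hgt O>\delta$, we get $\hgt B\le\delta$.

Both $O$ and $A$ are contained in $[x_2,x_3]$. The first lies in the lower set $[x_2,x_3]\cap[x_2,x_0]$, and the second lies in its complement. Therefore $\hgt O+\hgt A\le\hgt{[x_2,x_3]}+2\delta$, and
\[\hgt{[m,x_3]}\le\hgt A+\hgt B\le\hgt{[x_2,x_3]}-\hgt O+3\delta .\]
Adding the two displayed inequalities, the new length minus the old one is at most $5\delta-\hgt O$. By minimality this number is non-negative.
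\end{proof}

Acylindricity bounds the overlap of an edge with its own translates.

\begin{lemma}\label{rotate}
Let $\W$ be a $G$-invariant set of hyperplanes, let $x,y$ be vertices of $\X$, and let $g\ne1$ satisfy $gx\sim x$. Then
\[(y|gy)_x\le k-1+\delta\lceil\log_2d\rceil.\]
If no hyperplane crosses one of its translates, then $(y|gy)_x\le k-1$.
\end{lemma}

\begin{proof}
We have $g^ix\sim x$ for all $i$, so the sets $S_i=[x,g^iy]_\W$ satisfy $S_i=g^iS_0$. Let $H_m=\hgt{S_0\cap\dots\cap S_m}$. This is a non-increasing sequence with $H_1=(y|gy)_x$. The sets $S_0\cap\dots\cap S_m$ and $S_m\cap\dots\cap S_{2m}$ are lower sets of $S_m$ of height $H_m$. By Lemma \ref{thin}\eqref{thin1} we get $H_{2m}\ge H_m-\delta$, and hence $H_d\ge H_1-\delta\lceil\log_2d\rceil$. It remains to show that $H_d<k$.

Suppose that $\hs h$ is the top of a chain of $k$ members of $S_0\cap\dots\cap S_d$. Then $\hs h,g^{-1}\hs h,\dots,g^{-d}\hs h$ all belong to $S_0$. For $\hs k\in S_0$, let $L(\hs k)$ be the set of halfspaces $\hs l\subseteq\hs k$ with $x\in\hs l$ and $\hyp l\in\W$. It is a subset of $S_0$, hence finite, and it grows strictly with $\hs k$.

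Since $gx\sim x$, we have $L(g^{-i}\hs h)=g^{-i}L(\hs h)$. These sets have the same cardinality, so none of our $d+1$ halfspaces properly contains another. They cannot be pairwise transverse, so two of them coincide. Thus a positive power of $g$ fixes $\hs h$ and permutes $L(\hs h)$. A further power fixes every member of the chain, and is therefore trivial. This is impossible in a torsion-free group.

If no hyperplane crosses a translate, the same argument applied to the two halfspaces $\hs h$ and $g^{-1}\hs h$ gives $H_1<k$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\kappa$ be the larger of $5\delta$ and the bound given by Lemma \ref{rotate}, and set
\[\mu=\kappa+\delta,\qquad\lambda=2\mu+1.\]
Let $\Gamma$ be given by Lemma \ref{existence}.

We first choose $\W$. Start with the set of all hyperplanes. As long as $\Gamma$ has an edge with ends $x,y$ such that $0<\hgt{[x,y]_\W}<2\lambda$, remove from $\W$ the orbits of the hyperplanes which separate $x$ from $y$. By \eqref{mirsky}, a step removes at most $d(2\lambda-1)=d(4\mu+1)$ orbits. After the step $x\sim y$, so no orbit of edges is used twice. When the process stops, $\W$ is $G$-invariant and every edge is either \emph{short}, meaning $x\sim y$, or \emph{long}, meaning $\hgt{[x,y]_\W}\ge2\lambda$.

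Next we cut the long edges in two without increasing the length. Given a long edge with ends $x,y$, let $P_i$ be the set of those $\hs h\in[x,y]$ such that every chain of $[x,y]$ with top $\hs h$ has at most $i$ members. For $0\le i\le\hgt{[x,y]}$ this is a lower set of height $i$, whose complement has height at most $\hgt{[x,y]}-i$. Write $P_i=[x,p_i]$. Since $P_{i+1}\setminus P_i$ is an antichain, $\hgt{[x,p_i]_\W}$ grows by at most one at each step. Choose $i$ for which it equals $\lambda$. Then $\hgt{[p_i,y]_\W}\ge\lambda$ as well.

Subdivide the edge by a \emph{new} vertex mapping to $p_i$, and do so equivariantly for all long edges. The resulting carrier graph $\Gamma'$ is again minimal. Its \emph{long} edges are by definition the halves of the long edges of $\Gamma$.

\begin{claim}\label{turn}
Consider a path in $\Gamma'$ made of a long edge $e$ from $x_0$ to $x_1$, a path of short edges from $x_1$ to $x_2$, and a long edge $e'\ne e$ from $x_2$ to $x_3$. Then $(x_0|x_3)_{x_1}\le\kappa$.
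\end{claim}

\begin{proof}
Note that $x_1\sim x_2$. If $e$ and $e'$ are in different orbits, apply Lemma \ref{slide}. Suppose that $e'=ge$, so that $g\ne1$. A new vertex lies on exactly two edges, which are long and belong to different orbits. Hence neither $x_1$ nor $x_2$ is new. Every long edge has exactly one new end, so $gx_1=x_2$ and $gx_0=x_3$. Now apply Lemma \ref{rotate}.
\end{proof}

\begin{claim}\label{pingpong}
Suppose that a path in $\Gamma'$ without repeated edges begins with a long edge from $y_0$ to $y_1$, and ends at $z$. Then $(y_0|z)_{y_1}\le\mu$.
\end{claim}

\begin{proof}
We argue by induction on the number of long edges in the path. If there is only one, then $z\sim y_1$ and the overlap is zero. Otherwise the second long edge runs from a vertex equivalent to $y_1$ to some vertex $y_2$. By induction $(y_1|z)_{y_2}\le\mu$, so \eqref{split} gives $(y_2|z)_{y_1}\ge\lambda-\mu=\mu+1$. If also $(y_0|z)_{y_1}\ge\mu+1$, then \eqref{gromov} gives $(y_0|y_2)_{y_1}\ge\kappa+1$, contradicting Claim \ref{turn}.
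\end{proof}

Let $e$ be a long edge of $\Gamma'$ with ends $y_0,y_1$. Call $\hs h\in[y_0,y_1]_\W$ \emph{central} if it is the top of some chain of $\mu+1$ members of $[y_0,y_1]_\W$, and also the bottom of such a chain. Central halfspaces exist, since the height is at least $2\mu+1$. The non-central ones form the union of two sets of height at most $\mu$, so there are at most $2d\mu$ of them.

Let $\hs h$ be central, and let $z$ be a vertex joined to $y_1$ by a path which avoids $e$. The members of $[y_0,y_1]_\W$ which contain $z$ form a set closed under passing to larger members. By Claim \ref{pingpong} this set has height at most $\mu$. Hence $z\notin\hs h$. Symmetrically, every vertex joined to $y_0$ by a path which avoids $e$ lies in $\hs h$.

It follows that $e$ separates $\Gamma'$, and that $e$ and $\hyp h$ induce the same partition of the vertices of $\Gamma'$. In particular $e$ is the only edge whose ends are separated by $\hyp h$. So the stabilizer of $\hyp h$ preserves $e$, and is trivial.

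We have shown that every long edge of $\Gamma$ separates $\Gamma$. Collapsing the short edges of $\Gamma$ therefore yields a $G$-tree $T$, with trivial edge stabilizers and at most $3n$ orbits of edges. Let $\E$ consist of the hyperplanes outside $\W$, and of those which bound a non-central halfspace of some long edge of $\Gamma'$.

An essential hyperplane separates the ends of some edge of $\Gamma'$. If it is not in $\E$, this edge is long and the corresponding halfspace is central. This proves item \eqref{main1}. A vertex stabilizer of $T$ preserves a component of the subgraph formed by the vertices and the short edges of $\Gamma$. All vertices of this component are $\sim$-equivalent, which proves item \eqref{main2}.

Finally, an orbit of short edges of $\Gamma$ accounts for at most $d(4\mu+1)$ orbits in $\E$, and an orbit of long edges of $\Gamma$ for at most $4d\mu$. So $\E$ contains at most $3nd(4\mu+1)$ orbits. Since $\mu\le k-1+\delta(6+\log_2d)$, this is at most $D$. If no hyperplane crosses a translate, then $\mu\le k-1+6\delta$.
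\end{proof}

\section{Cubulations of free groups}

To prove Theorem \ref{example} we subdivide the edges of a tree, and then add one orbit of points which distinguishes all the resulting parallel walls. Each added point is the far corner of a staircase of squares built along a path in the tree. The path is chosen so that different staircases do not combine into a $3$-cube.

Fix $N\ge3$. Let $H$ be the free group on $x,y,z$, and let $R$ be its Cayley tree, with edges oriented by the generators. Subdivide every $x$-edge of $R$ into $N$ edges, labelled $x_1,\dots,x_N$ in this order. Let $\omega$ be the path in $R$ which starts at $1$ and reads the positive word
\[w=B_{N-1}B_{N-2}\cdots B_1,\qquad B_i=y^i\,x\,z^i .\]
An edge in the block $B_i$ of $\omega$ is \emph{early} if its label is $y$, or is $x_s$ with $s\le i$. Otherwise it is \emph{late}. The same terms apply to the edges of each translate $h\omega$. Note that an edge of $R$ may be early in one translate and late in another.

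Let $\Omega$ consist of the vertices of $R$ and of additional points $p_h$, for $h\in H$. Every edge $a$ of $R$ partitions the vertices of $R$. We extend this partition to a wall of $\Omega$ by putting $p_h$ on the same side as $h$, unless $a$ is an early edge of $h\omega$, in which case we put $p_h$ on the other side. These walls are permuted by $H$, and only finitely many of them separate two given points.

For edges $a,b$ of $R$, write $a\to b$ if some translate of $\omega$ passes first through $a$ and then through $b$, with $a$ late and $b$ early.

\begin{lemma}\label{crossing}
If the walls of $a$ and $b$ cross, then $a\to b$ or $b\to a$.
\end{lemma}

\begin{proof}
One of the four quadrants contains no vertex of $R$, so it contains some $p_h$. The point $p_h$ is separated from the initial vertex of $h\omega$ exactly by the early edges of $h\omega$, and from the terminal vertex exactly by the late ones. So one of $a,b$ is early in $h\omega$ and the other is late. If the early one came first, then $p_h$ would share a quadrant with the vertices of $h\omega$ between the two edges.
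\end{proof}

\begin{lemma}\label{notriangle}
No three walls pairwise cross.
\end{lemma}

\begin{proof}
The edges of $R$ are partially ordered by declaring $a<b$ if a positively oriented path passes first through $a$ and then through $b$. As $w$ is a positive word, $a\to b$ implies $a<b$. So three pairwise crossing walls can be named $a,b,c$ with $a\to b$, $b\to c$ and $a\to c$, and then $b$ lies on the segment from $a$ to $c$. (Segments include their first and last edges.)

The edge $b$ is early in one translate of $\omega$ and late in another, so it has a label $x_s$. In the translate which witnesses $a\to b$, the edge $b$ lies in a block $B_j$ with $j\ge s$, and $a$ lies in a previous block. So the segment from $a$ to $b$ ends with $zy^jx_1\cdots x_s$. In the translate which witnesses $b\to c$, the edge $b$ lies in a block $B_l$ with $l<s$, and $c$ lies in a subsequent block. So the segment from $b$ to $c$ begins with $x_s\cdots x_Nz^ly$.

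The segment from $a$ to $c$ therefore contains $zy^jxz^ly$ with $j\ne l$. This is not a subword of $w$, which contradicts $a\to c$.
\end{proof}

\begin{lemma}\label{quadrants}
For any two distinct walls, at least three of the quadrants contain a point $p_h$.
\end{lemma}

\begin{proof}
Let $a,b$ be the two edges. They lie on finitely many translates of $\omega$, so $p_h$ and $h$ are in the same quadrant for all but finitely many $h$. Removing $a$ and $b$ leaves three components of $R$. Each contains infinitely many elements of $H$, except for the middle one when $a$ and $b$ are parts of the same $x$-edge. In that case let their labels be $x_s$ and $x_t$ with $s<t$, and choose $h$ so that the block $B_s$ of $h\omega$ runs through this $x$-edge. Then $x_s$ is early and $x_t$ is late, so $p_h$ lies in the middle quadrant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\Y$ be the CAT(0) cube complex dual to the walls of $\Omega$, see \cite{Sag95,Nic04}. Its hyperplanes correspond to the walls, with the same crossings, and the points of $\Omega$ define vertices of $\Y$. By Lemma \ref{notriangle} it is a square complex.

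Distances between vertices of $R$ are the same in $R$ and in the $1$-skeleton of $\Y$. So every non-trivial element of $H$ has unbounded orbits, and $H$ acts freely. There are $N+2$ orbits of walls, and by Lemma \ref{crossing} each wall crosses finitely many others. Maximal cubes correspond bijectively to maximal families of pairwise crossing hyperplanes. Hence the hyperplanes of $\Y$ are compact, and so is $\Y/H$.

Attach a loop to $\Y/H$ at the image of $p_1$, and let $\X$ be the universal cover. The free group $G=H*\Z$ of rank $4$ acts freely and cocompactly on $\X$, with $N+3$ orbits of hyperplanes. These are compact, so their stabilizers are trivial. The complex $\X$ is a tree-like union of lines and of copies of $\Y$. A line is attached at every $p_h$ of every copy, and a copy is attached at every vertex of every line. The vertices of the lines form the orbit $Gp_1$.

Each side of a wall contains infinitely many points $p_h$. So every halfspace of $\X$ contains infinitely many points of $Gp_1$, and all hyperplanes are essential. To see that two distinct hyperplanes are not parallel, it suffices to find three quadrants which contain infinitely many points of $Gp_1$.

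If the two hyperplanes lie in one copy of $\Y$, use Lemma \ref{quadrants} and the lines attached at the points $p_h$. Otherwise they are disjoint, and two of the quadrants are halfspaces. If one of the hyperplanes lies in a copy of $\Y$, then the quadrant between them contains infinitely many points $p_h$ of that copy. If both are dual to edges of lines, it contains a whole copy of $\Y$.
\end{proof}

\section{Acylindricity without hyperbolicity}

We prove Theorem \ref{flats} by the method with which Delzant deduced Sela's theorem from the finitely presented case, see \cite{Swa04}. We use two known results.

The first concerns resolutions. Let $K$ be a finite connected $2$-dimensional simplicial complex, and let $\pi_1K$ act on $\X$. By \cite[Section 3]{BL16} there is an equivariant map $\tilde K\to\X$, sending edges to combinatorial geodesics, under which the hyperplanes pull back to a $d$-pattern. In particular, the preimage of a hyperplane is a disjoint union of \emph{tracks}. A track is a connected graph which separates $\tilde K$ in two and meets each triangle in at most one arc. Two tracks are in the same \emph{parallelism class} if they induce the same partition of the vertices of $\tilde K$.

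\begin{theorem}[{Beeker and Lazarovich \cite[Theorem 1.2]{BL17}}]\label{BL}
The number of $\pi_1K$-orbits of parallelism classes of tracks is bounded by a constant $C(K,d)$.
\end{theorem}

For the second result, call a group \emph{indecomposable} if it is neither $\Z$ nor a non-trivial free product.

\begin{theorem}[{Delzant, see \cite[Theorem 2.1]{Swa04}}]\label{cover}
For every finitely generated indecomposable group $G$ there is an epimorphism $G_0\to G$, with $G_0$ finitely presented, such that every quotient of $G_0$ through which it factors is indecomposable.
\end{theorem}

Given an epimorphism $\pi_1K\to G$, denote by $K_G$ the corresponding cover of $K$. The next lemma replaces Theorem \ref{cover} when tracks cross their translates.

\begin{lemma}\label{division}
Let $G$ be finitely generated and one-ended, and let $\F$ be a field such that $\F G$ embeds in a division ring $\mathcal D$. Then there are a finite complex $K$ and an epimorphism $\pi_1K\to G$ such that $H^1_c(K_G;\F)=0$.
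\end{lemma}

\begin{proof}
The $1$-chains of a Cayley graph of $G$ form the left module $(\F G)^n\subseteq\mathcal D^n$. Choose finitely many loops $r_1,\dots,r_m$ based at $1$ whose left $\mathcal D$-span contains all loops. Let $K$ be the presentation complex with these relators. The $1$-skeleton of $K_G$ is the Cayley graph.

A finitely supported $1$-cochain $u$ defines an $\F G$-linear map $(\F G)^n\to\F G$ by $c\mapsto\sum_gu(g^{-1}c)\,g$, and this extends to a $\mathcal D$-linear map $\mathcal D^n\to\mathcal D$. If $u$ is a cocycle on $K_G$, the map kills each $r_i$, and hence every loop. So $u$ is the coboundary of a function on $G$. As $G$ has one end, this function is constant outside a finite set, and subtracting the constant makes it finitely supported. Finally, subdividing $K$ to make it simplicial does not change $H^1_c(K_G;\F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flats}]
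In case \eqref{flats1}, choose $K$ with $\pi_1K=G_0$ as in Theorem \ref{cover}, and let $\F$ be any field. In case \eqref{flats2}, replace $G$ by the given finite index subgroup. This subgroup is torsion-free and one-ended, and has at least as many orbits of essential hyperplanes. Then choose $K$ by Lemma \ref{division}.

Let $\pi_1K$ act on $\X$ through $G$. The map $\tilde K\to\X$ descends to a $G$-equivariant Lipschitz map $\varphi\colon K_G\to\X$.

The tracks of a parallelism class all meet a common edge, so they lie over distinct hyperplanes of one interval. If there are more than $d(k-1)$ of them, then by \eqref{mirsky} these hyperplanes bound a chain of $k$ halfspaces. The stabilizer in $\pi_1K$ of a track in the class permutes the class, so it has a finite index subgroup fixing the chain. Its image in $G$ is thus finite, and hence trivial. The image of such a track in $K_G$ is compact and has trivial stabilizer in $G$.

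Suppose that there are more than $d(k-1)\,C(K,d)$ orbits of essential hyperplanes. By Theorem \ref{BL}, there is an essential hyperplane $\hyp h$ such that every component $\tau$ of $\varphi^{-1}(\hyp h)$ is compact with trivial stabilizer. Let $f$ be the indicator function of $\varphi^{-1}(\hs h)$ on the vertices of $K_G$, with values in $\F$. Let $u_\tau$ be the restriction of the coboundary of $f$ to the edges which meet $\tau$. On each triangle $u_\tau$ either vanishes or agrees with the coboundary of $f$, so it is a finitely supported cocycle.

We claim that $u_\tau$ is the coboundary of a finitely supported function $f_\tau$. In case \eqref{flats2} this holds by the choice of $K$.

In case \eqref{flats1} the translates of $\tau$ are disjoint. So $\tau$ projects homeomorphically to an embedded two-sided track $\bar\tau$ of $K$, whose fundamental group has trivial image in $G$. By van Kampen's theorem, the quotient of $\pi_1K$ by the normal closure of $\pi_1\bar\tau$ has the form $A*\Z$ if $\bar\tau$ does not separate $K$. If it separates, the quotient has the form $A*B$, with one factor for each side. This quotient is indecomposable, so $\bar\tau$ separates and one factor is trivial. The corresponding side lifts to a compact region of $K_G$ bounded by $\tau$. Up to sign, we take for $f_\tau$ the indicator function of this region.

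There are finitely many orbits of tracks, so we can choose each $f_\tau$ with support within a fixed distance $r$ of $\tau$. The sum $\sum_\tau f_\tau$ is then locally finite and has the same coboundary as $f$, so the two differ by a constant. Hence $f$ is constant outside the $r$-neighborhood of $\varphi^{-1}(\hyp h)$. Thus on one side of $\hyp h$, all points of an orbit stay within bounded distance of $\hyp h$. This contradicts the assumption that $\hyp h$ is essential, and proves the bound with $C=d\,C(K,d)$.

It remains to see that a finitely generated linear group in characteristic zero satisfies \eqref{flats2}. By Cassels' embedding theorem \cite{Cas76}, it embeds in $\mathrm{GL}_m(\Z_p)$ for some odd prime $p$. So it has a finite index subgroup inside the first congruence subgroup $U$, which is a uniform pro-$p$ group. The completed group algebra $\F_p[[U]]$ is a Noetherian domain \cite[Corollary 7.25]{DDMS}. It contains $\F_pU$ and has a division ring of fractions.
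\end{proof}

\end{document}
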